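\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ran}{ran}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\numberwithin{equation}{section}

\title[Commuting square subfactors with trivial standard invariant]{Commuting square subfactors with trivial standard invariant at all admissible quadratic indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the numbers $\lambda>4$ of degree at most two that are Jones indices of subfactors with Temperley-Lieb-Jones (TLJ) standard invariant obtained from a single commuting square of multi-matrix algebras. They are the integers and the totally positive quadratic integers that exceed their conjugate. At these indices the conjecture of Bisch and C\'aceres therefore holds within the class of commuting square subfactors. We also obtain infinite families of indices of unbounded degree, and every finite depth index in $(4,5.25]$.

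The main construction is a family of bi-unitary connections on stars with any number of arms. We find their standard invariants by continuing the family to a non-unitary connection made from the Kauffman bracket. This step does not rely on the classification of small index subfactors.
\end{abstract}

\maketitle

\section{Introduction}

The index of an inclusion of II$_1$ factors $N\subset M$ was defined by Jones in \cite{J1}, where he found its possible values and raised the question of which of them belong to irreducible subfactors of the hyperfinite II$_1$ factor. Above $4$, the smallest conceivable standard invariant is the TLJ one. A subfactor with this invariant has principal graph $A_\infty$ and is called an \emph{$A_\infty$-subfactor}. Popa \cite{P} produced non-hyperfinite $A_\infty$-subfactors at every index $>4$.

The most concrete hyperfinite subfactors are the \emph{commuting square subfactors}. These come from one nondegenerate commuting square of multi-matrix algebras with connected inclusion graphs, by repeating the basic construction \cite{GHJ,S}. We write $\I$ for the set of indices $>4$ of commuting square $A_\infty$-subfactors. Bisch and C\'aceres \cite{BC} proved that $\I$ contains the six finite depth indices in $(4,5]$ and $3+\sqrt5$. They conjectured that every index $>4$ of an irreducible finite depth subfactor is also the index of a hyperfinite $A_\infty$-subfactor. Their identification of the standard invariant rests on the classification in \cite{JMS,AMP}, which ends at $5.25$.

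Since then, hyperfinite $A_\infty$-subfactors have been found at all integer indices $>4$ by Kitamura \cite{Ki}, and Bisch and Nicoara \cite{BN1} have recognized the TLJ invariant in a number of Hadamard and other commuting squares. Wan and Wu \cite{WW} constructed irreducible hyperfinite subfactors at all indices $\ge16$, and \cite{BN2} gives hyperfinite $A_\infty$-subfactors at all indices $\ge 20$. The last two results use infinite sequences of approximately commuting squares, and do not determine which numbers lie in the countable set $\I$.

An element of $\I$ is the largest eigenvalue of $GG^t$ for an integer matrix $G$. So it is a totally positive algebraic integer which exceeds its other conjugates. We show that in degree at most two there is no further restriction.

\begin{theo}\label{main}
Let $\lambda>4$ have degree at most $2$ over $\mathbb Q$. The following are equivalent:
\begin{enumerate}
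\item $\lambda$ is the index of a commuting square subfactor;
\item $\lambda$ is the index of a commuting square $A_\infty$-subfactor;
\item $\lambda$ is an integer, or a quadratic algebraic integer with conjugate in $(0,\lambda)$.
\end{enumerate}
Moreover, $\I$ contains the index of every irreducible finite depth subfactor with index in $(4,5.25]$.
\end{theo}

In particular, $\I$ contains every finite depth index $>4$ of degree at most two, such as those of the Haagerup-Izumi and near-group subfactors (see \cite{I}). Theorem \ref{main} is derived from two constructions which work in any degree. Let $S(k_1,\dots,k_m)$, $k_1\le\dots\le k_m$, be the star with $m$ arms of lengths $k_j$.

\begin{theo}\label{stars}
Let $\Gamma=S(k_1,\dots,k_m)$ have norm $>2$, and suppose that $k_1=k_2$ or $k_m\le k_1+1$.
\begin{enumerate}
\item There is a nondegenerate commuting square with both vertical graphs $\Gamma$ whose subfactor is an $A_\infty$-subfactor. Thus $\|\Gamma\|^2\in\I$.
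\item If $m\ge4$, then $\|\Gamma\|^2+\lambda_1+\dots+\lambda_r\in\I$ for all indices $\lambda_1,\dots,\lambda_r\ge 1$ of irreducible finite depth subfactors.
\end{enumerate}
\end{theo}

No classification result enters the proof of Theorem \ref{stars}. Table \ref{tab} shows that part (1) recovers all seven indices of \cite{BC}. We use the classification for two graphs only, of square norms $\frac12(7+\sqrt5)$ and $\approx5.04892$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|}
\hline
Index & Graph & Index & Graph\\ \hline
$\frac12(5+\sqrt{13})$ & $S(3,3,3)$ & $\frac12(5+\sqrt{21})$ & $S(1,2,2,2)$\\
$\approx4.37720$ & $S(3,3,7)$ & $5$ & $S(1,1,1,1,1)$\\
$\frac12(5+\sqrt{17})$ & $S(1,1,2,2)$ & $\approx5.04892$ & see Proposition \ref{last}\\
$3+\sqrt3$ & $S(1,1,3,3)$ & $3+\sqrt5$ & $S(3,3,3,3)$\\ \hline
\end{tabular}
\medskip
\caption{The finite depth indices in $(4,5.25]$}\label{tab}
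\end{table}

In Section \ref{sec:K} we show that every graph of norm $>2$ has a non-unitary connection whose only flat elements are Temperley-Lieb diagrams. It is built from Kauffman's crossing \cite{Ka}, and the proof uses lowest weight vectors in the sense of \cite{J2}. In Section \ref{sec:stars} we reach this connection from unitary ones through an analytic family. Lowest weight vectors and specialization of parameters are also the tools of \cite{BN1}. The closest predecessors of our connections are those of Haagerup and Schou \cite{S}, which have horizontal graph $GG^t-I$. We allow larger diagonal multiplicities and impose a reflection symmetry, which turns bi-unitarity into a positive definite completion problem.

Section \ref{sec:sum} shows how to add indices. The argument there is modelled on the generation of the quantum permutation group $S_N^+$ by $S_{N-1}^+$ and $S_N$ in \cite{BCF}. Theorem \ref{main} is proved in Section \ref{sec:quad}.

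The natural complete statement would be that $\I$ consists of all square norms $>4$ of finite bipartite graphs. We do not prove this, nor that $\I$ contains every finite depth index $>4$ of degree three or more.

\section{Subfactors and connections}\label{sec:conn}

We recall the description of commuting squares by connections \cite{EK,JS,S}, in a form that does not require unitarity. Let $\Gamma$ be a finite connected bipartite graph with vertex set $\V=\V_+\cup\V_-$, norm $\delta$ and Perron-Frobenius vector $(\mu_a)$. Vertices in $\V_+$ are called even, and those in $\V_-$ odd.

We work with finite-dimensional spaces $H=\bigoplus_{a,b\in\V}H_{ab}$ and maps that preserve the grading. The tensor product is $(H\otimes K)_{ac}=\bigoplus_bH_{ab}\otimes K_{bc}$, with unit $\one$. Let $X_{ac}$ have the oriented edges from $a$ to $c$ as an orthonormal basis, so that $X^{\otimes k}$ is spanned by the paths of length $k$. Write $1_k$ for the identity of $X^{\otimes k}$, and $\bar f$ for the reverse of an edge $f$. Define $\cu:\one\to X\otimes X$ by
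\[
\cu(a)=\sum_{f:a\to c}\sqrt{\mu_c/\mu_a}\;f\otimes\bar f,\qquad \ca=\cu^*.
\]
Then $\ca\cu=\delta$ and $(\ca\otimes1)(1\otimes\cu)=1=(1\otimes\ca)(\cu\otimes1)$.

\begin{defi}
For $u:H\otimes X\to X\otimes H$, put $u^{(0)}=1_H$ and $u^{(k+1)}=(1_k\otimes u)(u^{(k)}\otimes1)$. A map $x:X^{\otimes k}\to X^{\otimes l}$ is \emph{flat} for $u$ if
\begin{equation}\label{flat}
(x\otimes1_H)\,u^{(k)}=u^{(l)}\,(1_H\otimes x).
\end{equation}
We call $u$ a \emph{connection} if $\cu$ and $\ca$ are flat and $H_{ab}=0$ for $a,b$ of opposite parity. It is \emph{unitary} if the $H_{ab}$ are Hilbert spaces and $u$ is unitary. It is \emph{connected} if the matrices $(\dim H_{ab})_{a,b\in\V_\pm}$ define two connected bipartite graphs, the \emph{horizontal graphs}.
\end{defi}

The trivial connection is the identity map with $H=\one$. A map is flat for a direct sum exactly when it is flat for each summand.

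Suppose $\Gamma$ has no multiple edges. Write the block of $u$ from $H_{ab}\otimes X_{bd}$ to $X_{ac}\otimes H_{cd}$ as $(\mu_a\mu_d)^{-1/2}U_{ab}^{cd}$, with $U^{cd}_{ab}:H_{ab}\to H_{cd}$. Flatness of $\ca$ and $\cu$ then says that, for all $a,d$ of opposite parity, the block matrices
\begin{equation}\label{face}
(\mu_a\mu_d)^{-1/2}\big(U_{ab}^{cd}\big)_{c\sim a,\,b\sim d}
\quad\text{and}\quad
(\mu_a\mu_d)^{-1/2}\big(U^{ab}_{cd}\big)_{b\sim d,\,c\sim a}
\end{equation}
are inverse to each other. For unitary $u$ this is the usual bi-unitary condition.

A map $x:X^{\otimes k}\to\one$ is a function on the loops of length $k$. Let $F_n(u)$ be the space of flat functions on loops of length $2n$ that are supported on loops with even base point. Flat maps are closed under composition and tensor product. Hence $F_n(u)$ contains the span $\TL_n$ of the Temperley-Lieb diagrams. We call $u$ a \emph{TL connection} if $F_n(u)=\TL_n$ for all $n\ge0$.

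The rotation
\[
\rho x=\ca\,(1\otimes x\otimes1)(1_k\otimes\cu)
\]
preserves flatness and permutes the Temperley-Lieb diagrams. If $f_1$ goes from $a$ to $c$, then $(\rho x)(f_1,\dots,f_k)=(\mu_c/\mu_a)\,x(f_2,\dots,f_k,f_1)$, so $\rho^k=1$. Using $\rho$, one sees that none of these notions changes when $\V_+$ and $\V_-$ are interchanged.

A connected unitary connection gives a nondegenerate commuting square with both vertical graphs $\Gamma$ \cite[Chapter 1]{S}. The basic construction extends it to a lattice $(A_{n,k})$ of multi-matrix algebras. We obtain a hyperfinite subfactor $A_{0,\infty}\subset A_{1,\infty}$ of index $\delta^2$, with Jones tower $(A_{n,\infty})_n$.

\begin{theo}[Ocneanu compactness, see \cite{EK,JS}]
$A_{0,\infty}'\cap A_{n,\infty}=A_{0,1}'\cap A_{n,0}$ for all $n\ge 0$.
\end{theo}

By \emph{the subfactor of $u$} we mean the one obtained from the direct sum of $u$ and the trivial connection.

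\begin{prop}\label{ocn}
For the subfactor of a connected unitary connection $u$ we have $\dim(A_{0,\infty}'\cap A_{n,\infty})=\dim F_n(u)$. If $\delta>2$, it is an $A_\infty$-subfactor if and only if $u$ is a TL connection.
\end{prop}

\begin{proof}
Add the trivial summand to $u$, which does not change $F_n(u)$. In the path model, $A_{n,0}$ and $A_{n,1}$ consist of the operators on the parts of $X^{\otimes n}$ and $X^{\otimes n}\otimes H$ with even initial vertex that preserve the final vertex. The inclusions of $A_{n,0}$ and $A_{0,1}$ in $A_{n,1}$ are $x\mapsto x\otimes1_H$ and $y\mapsto u^{(n)}(y\otimes1_n)u^{(n)*}$. So $x\in A_{n,0}$ commutes with $A_{0,1}$ exactly when it is graded and $(x\otimes1_H)u^{(n)}=u^{(n)}(1_H\otimes x')$ for some graded $x'$. The trivial summand forces $x'=x$, so the condition is that $x$ be flat. Bending $n$ strands with $\ca$ and $\cu$ identifies these maps with $F_n(u)$. The last claim follows because the Jones projections in $A_{0,\infty}'\cap A_{n,\infty}$ generate an algebra of dimension $\dim\TL_n$.
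\end{proof}

\begin{lem}\label{local}
Let $u$ be a connected unitary connection and $x\in F_n(u)$. Fix a time $t$ and a vertex $a$ of the same parity as $t$. If $x$ vanishes on all loops that are at $a$ at time $t$, then $x=0$.
\end{lem}

\begin{proof}
After a rotation we may take $t=0$. Let $x_b$ be the restriction of $x$ to the loops based at $b$. Since $u$ is invertible, the $(b,c)$-component of \eqref{flat} shows that $x_b=0$ if and only if $x_c=0$, whenever $H_{bc}\ne0$. Now use that $u$ is connected.
\end{proof}

For $n=1$ this gives Wenzl's criterion: if $\Gamma$ has a leaf, the subfactor of $u$ is irreducible.

We will also use that the principal graph of a finite depth subfactor $N\subset M$ carries a connected unitary connection. It is the composition of the standard connection with its reflection, and its horizontal graphs describe tensoring with ${}_NL^2(M)_N$ on the left \cite{EK}. If $N\subset M$ is irreducible, the root of the principal graph is a leaf.

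\section{A non-unitary connection}\label{sec:K}

Let $\delta=q+q^{-1}$ with $0<q<1$, and choose $A\in\C$ with $A^2=-q$. Put
\[
e=\cu\ca,\qquad\sigma=A+A^{-1}e,\qquad\sigma^{-1}=A^{-1}+Ae .
\]
A subscript $i$ means that a map acts on strands $i$ and $i+1$. Since $A^2+A^{-2}=-\delta$, the maps $\cu$ and $\ca$ are flat for $\sigma$ and for $\sigma^{-1}$, with $H=X$. Therefore
\begin{equation}\label{uK}
u_K=\sigma_1\sigma_2^{-1}=1-q^{-1}e_1-qe_2+e_1e_2
\end{equation}
is a connection with $H=X\otimes X$.

\begin{prop}\label{kauffman}
$u_K$ is a TL connection.
\end{prop}

\begin{proof}
We show $F_n(u_K)=\TL_n$ by induction. For $n=0$ this holds because $\Gamma$ is connected. Let $k=2n\ge2$, and let $x\in F_n(u_K)$ be orthogonal to $\TL_n$ in $\ell^2$ of the set of loops. For $1\le i<k$, the function $x\cu_i$ is flat and orthogonal to $\TL_{n-1}$. Hence
\begin{equation}\label{low}
x\cu_i=0\qquad(1\le i<k).
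\end{equation}
We must prove that $x=0$.

Put $y=(x\otimes1)\sigma_k\cdots\sigma_1$. Since $u_K^{(k)}=(\sigma^{(k)}\otimes1)(1\otimes(\sigma^{-1})^{(k)})$, flatness of $x$ gives $y\otimes1=1\otimes y'$ for some $y'$. Closing the rightmost strand, we obtain
\begin{equation}\label{half}
(x\otimes1)\,\sigma_k\cdots\sigma_1=1\otimes x'
\end{equation}
for some $x':X^{\otimes k}\to\one$.

First apply $f\mapsto\ca(f\otimes1)(1_k\otimes\cu)$ to \eqref{half}. On the left, $\sigma_k$ turns into the scalar $A\delta+A^{-1}=-A^3$, and each remaining $\sigma_i$ acts as $A$ by \eqref{low}. Thus $\rho x'=-A^{k+2}x$.

Next compose \eqref{half} with $\cu_1$. We have $\sigma_1\cu_1=-A^{-3}\cu_1$ and $e_{i+1}\cu_i=\cu_{i+1}$. Expand $\sigma_k\cdots\sigma_2$. If $j$ is the least index at which a term takes the identity, then that term contains a cup on strands $j-1$ and $j$, and is killed by $x$. Only $A^{1-k}e_k\cdots e_2$ survives, so
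\[
(1\otimes x')\cu_1=-A^{-k-2}(x\otimes1)\cu_k .
\]
Applying $f\mapsto\ca(1\otimes f)$ gives $x'=-A^{-k-2}\rho x$.

Together these yield $\rho^2x=A^{2k+4}x$. As $\rho$ has finite order and $|A|\neq1$, we conclude that $x=0$.
\end{proof}

\section{A family of commuting squares for stars}\label{sec:stars}

Let $\Gamma=S(k_1,\dots,k_m)$ have norm $\delta>2$, so $m\ge3$. We denote the center by $v$ and its neighbors by $1,\dots,m$, and we normalize $\mu_v=1$. Set $\tau_0=0$ and $\tau_{k+1}=1/(\delta-\tau_k)$. By induction, the $\tau_k$ increase strictly and stay below $2/\delta$. The eigenvalue equation gives
\begin{equation}\label{weights}
\mu_j=\tau_{k_j}\in[1/\delta,\,2/\delta),\qquad\sum_j\tau_{k_j}=\delta .
\end{equation}
Conversely, a number $\delta>2$ satisfying the last equation has a positive eigenvector, so it is the norm of $\Gamma$.

For an edge $a\sim d$, consider $\mu_a^2+\mu_d^2-\delta\mu_a\mu_d$. This quantity is constant along each arm, and it equals $\mu_d^2$ if $d$ is the leaf. Hence it is positive, which is equivalent to
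\begin{equation}\label{concave}
(\delta\mu_a-\mu_d)(\delta\mu_d-\mu_a)<\mu_a\mu_d\qquad(a\sim d).
\end{equation}

\subsection{Block structure}

We look for connections of the following shape. We have $H_{ab}=0$ if $a$ and $b$ are at distance $>2$. If they are at distance $2$, then $H_{ab}=H_{ba}$ is one and the same line, with two chosen basis vectors $h_{ab}$ and $h_{ba}=\omega_{ab}h_{ab}$. We take $\omega_{ab}=1$ unless the common neighbor is $v$. The blocks satisfy $U_{ab}^{cd}=U_{ba}^{dc}$ and are as follows.
\begin{itemize}
\item For a path $p,a,d,s$ of distinct vertices, the blocks between $H_{pd}$ and $H_{as}$ are $h_{pd}\mapsto\sqrt{\mu_p\mu_s}\,h_{sa}$ and $h_{sa}\mapsto\sqrt{\mu_p\mu_s}\,h_{pd}$.
\item For a path $a,y,b$ with $a\ne b$, the blocks between $H_{ab}$ and $H_{yy}$ are
\[
h_{ab}\mapsto\sqrt{\mu_a\mu_y\mu_b}\;z_{ab},\qquad \xi\mapsto\sqrt{\mu_a\mu_y\mu_b}\;z'_{ab}(\xi)\,h_{ab},
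\]
for a vector $z_{ab}\in H_{yy}$ and a functional $z'_{ab}$ on $H_{yy}$. Thus
\begin{equation}\label{sym}
z_{ba}=\omega_{ab}z_{ab},\qquad z'_{ba}=\omega_{ab}^{-1}z'_{ab}.
\end{equation}
\item For $a\sim d$, the block $H_{aa}\to H_{dd}$ is $\sqrt{\mu_a\mu_d}\,T_{ad}$ for a linear map $T_{ad}$.
\end{itemize}

For $a,d$ at distance $3$, both matrices in \eqref{face} are the $1\times1$ matrix $1$. For $a\sim d$, let $p$ run over the neighbors of $a$ other than $d$, and $s$ over the neighbors of $d$ other than $a$. In the bases $h_{pd}$ and $h_{sa}$, the matrices \eqref{face} are
\begin{equation}\label{two}
\begin{pmatrix}T_{ad}&\beta\\ \alpha'&C\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}T_{da}&\alpha\\ \beta'&C^t\end{pmatrix},
\qquad C_{ps}=\sqrt{\frac{\mu_p\mu_s}{\mu_a\mu_d}} .
\end{equation}
Here $\alpha$ has columns $\sqrt{\mu_p}\,z_{pd}$ and $\alpha'$ has rows $\sqrt{\mu_p}\,z'_{pd}$. The maps $\beta$ and $\beta'$ are formed in the same way from $\sqrt{\mu_s}\,z_{sa}$ and $\sqrt{\mu_s}\,z'_{sa}$. The pair $(d,a)$ leads to the same two matrices, which is the purpose of the symmetry.

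By \eqref{concave} we have $\|C\|<1$, and we can proceed as in Halmos' dilation of a contraction \cite{H}. If the matrices \eqref{two} are inverse to each other, then
\begin{equation}\label{defect}
\alpha'\alpha=1-CC^t,\qquad\beta'\beta=1-C^tC .
\end{equation}
These are invertible, so $H_{aa}=\ran\alpha\oplus\ker\alpha'$ and $H_{dd}=\ran\beta\oplus\ker\beta'$. Assume \eqref{defect} and multiply out on these summands. We find that the matrices are inverse to each other if and only if
\begin{equation}\label{T}
T_{ad}\,\alpha=-\beta C^t,\qquad T_{da}\,\beta=-\alpha C,
\end{equation}
and $T_{ad}$, $T_{da}$ restrict to mutually inverse isomorphisms between $\ker\alpha'$ and $\ker\beta'$. Taken over all edges, \eqref{defect} says that
\begin{equation}\label{gram}
z'_{cb}(z_{ab})=\frac{[a=c]}{\mu_a}+\frac1{\mu_b}-\frac{\delta}{\mu_y}
\qquad(a,b,c\sim y,\ \ a,c\ne b),
\end{equation}
where $[\,\cdot\,]$ is $1$ if the statement holds and $0$ otherwise.

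\begin{defi}
A \emph{central datum} consists of a finite-dimensional space $E$, vectors $z_{ij}\in E$, functionals $z'_{ij}$ on $E$ and scalars $\omega_{ij}=\omega_{ji}^{-1}$, for $1\le i\ne j\le m$, which satisfy \eqref{sym} and \eqref{gram} with $y=v$.
\end{defi}

A central datum defines a connection $u_E$. Put $H_{vv}=E$ and $K_j=\bigcap_{i}\ker z'_{ij}$. At the leaf $y$ of the $j$th arm, put $H_{yy}=K_j$. At any other vertex $y$ of that arm, with neighbors $a$ and $b$, put $H_{yy}=\C z_{ab}\oplus K_j$. Let $z'_{ab}$ vanish on $K_j$ and take the value \eqref{gram} on $z_{ab}$. This value is positive because $\|C\|<1$. For every edge of the $j$th arm we then have $\ker\alpha'=K_j=\ker\beta'$. Let $T_{ad}$ be the identity on $K_j$, and define it on $\ran\alpha$ by \eqref{T}.

\begin{lem}\label{datum}
\begin{enumerate}
\item Every connection of the above shape is isomorphic to $u_E$, where $E=H_{vv}$.
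\item If $E$ is a Hilbert space, $|\omega_{ij}|=1$ and $z'_{ij}=\langle\,\cdot\,,z_{ij}\rangle$, then $u_E$ is unitary.
\item Let $E$ and $\tilde E$ be central data with the same $\omega_{ij}$. Let $\phi:E\to\tilde E$ be a linear surjection with $\phi z_{ij}=\tilde z_{ij}$ and $\tilde z'_{ij}\phi=z'_{ij}$. Then $F_n(u_E)\subset F_n(u_{\tilde E})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At a vertex of degree two, both edges give the same kernel $\ker z'_{ab}$. Use the maps $T_{ad}$ to identify the kernels along the $j$th arm with $K_j$.

(2) Let the $h_{ab}$ be unit vectors. At vertices of degree two, take $z_{ab}\perp K_j$ with $\|z_{ab}\|^2=z'_{ab}(z_{ab})$. Then $\alpha'=\alpha^*$ and $\beta'=\beta^*$. On the orthogonal complements of $K_j$ we have
\[
T_{ad}=-\beta C^t(1-CC^t)^{-1}\alpha^*,\qquad T_{da}=-\alpha C(1-C^tC)^{-1}\beta^*=T_{ad}^* .
\]
So the mutually inverse matrices \eqref{two} are adjoint to each other.

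(3) The map $\phi$ respects the decompositions $\ran\alpha\oplus K_j$, so it maps $K_j$ onto $\tilde K_j$. Extended by the identity on the remaining lines, it becomes a surjection $H\to\tilde H$ that intertwines the two connections. Equation \eqref{flat} passes to the quotient.
\end{proof}

\begin{lem}\label{Kshape}
The connection $u_K$ has the above shape, with all $\omega_{ab}=1$. Its vectors $z_{ij}$ span $H_{vv}$, and $z'_{kl}(z_{ij})=-\delta$ when $\{i,j\}$ and $\{k,l\}$ are disjoint.
\end{lem}

\begin{proof}
Take the path $(a,y,b)$ as $h_{ab}$, and identify it with $(b,y,a)$. The space $H_{yy}$ has the basis $f_c=(y,c,y)$, $c\sim y$. Let $p,a,d,s$ be a path of distinct vertices. By \eqref{uK}, $u_K$ fixes $(p,a,d,s)$. The coefficient of $(a,p,a,d)$ in $u_K(a,d,s,d)$ comes from $e_1e_2$ and equals $\sqrt{\mu_p\mu_s/\mu_a\mu_d}$. These are the blocks of the first kind.

For $a\neq b$, we read off from \eqref{uK} the coefficient of $(a,y,c,y)$ in $u_K(a,y,b,y)$, and that of $(y,a,y,b)$ in $u_K(y,c,y,b)$. This gives
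\[
z_{ab}=\frac{f_a}{\sqrt{\mu_a}}+\frac{f_b}{\sqrt{\mu_b}}-\frac{q}{\mu_y}\sum_{c\sim y}\sqrt{\mu_c}\,f_c,\qquad
z'_{ab}=\frac{f_a^*}{\sqrt{\mu_a}}+\frac{f_b^*}{\sqrt{\mu_b}}-\frac{q^{-1}}{\mu_y}\sum_{c\sim y}\sqrt{\mu_c}\,f_c^* ,
\]
where $(f_c^*)$ is the dual basis. Both are symmetric in $a$ and $b$. At $y=v$, disjoint pairs give $z'_{kl}(z_{ij})=-2q-2q^{-1}+\delta=-\delta$. In the basis $f_j/\sqrt{\mu_j}$, the differences $z_{ij}-z_{il}$ span the vectors with coordinate sum zero, while $z_{ij}$ has coordinate sum $2-q\delta=1-q^2\ne0$. So the $z_{ij}$ span $H_{vv}$.
\end{proof}

\subsection{Positive definite data}

Put $r_j=\delta-1/\mu_j=\tau_{k_j-1}$. In the unitary case, \eqref{gram} at the center becomes
\begin{equation}\label{gramv}
\langle z_{ij},z_{lj}\rangle=\frac{[i=l]}{\mu_i}-r_j\qquad(i,l\ne j).
\end{equation}

\begin{prop}\label{positive}
If $k_m\le k_1+1$ or $k_1=k_2$, then \eqref{gramv} has a solution in a Hilbert space such that $z_{ji}=-z_{ij}$ and the vectors $z_{ij}$, $i<j$, are linearly independent.
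\end{prop}

\begin{proof}
Suppose first that $k_m\le k_1+1$. Define a Hermitian form by \eqref{gramv}, declaring disjoint pairs orthogonal. For an antisymmetric matrix $(c_{ij})$, its value at $\sum_{i<j}c_{ij}z_{ij}$ is
\[
\delta\sum_{i<j}|c_{ij}|^2-\sum_jr_j\Big|\sum_ic_{ij}\Big|^2\ \ge\ (\delta-mr_m)\sum_{i<j}|c_{ij}|^2 ,
\]
since the Laplacian of the complete graph on $m$ vertices has norm $m$. We have $r_m\le\mu_j$ for all $j$, with strict inequality for $j=m$. Hence $mr_m<\delta$, and the form is positive definite.

Now suppose that $k_1=k_2$. Put $\kappa_j=\mu_jr_j=\delta\mu_j-1$ and $\kappa_0=0$, so that $\kappa_0\le\kappa_1=\kappa_2\le\dots\le\kappa_m$. In terms of $Z_{ij}=\mu_i\mu_jz_{ij}$, we need
\begin{equation}\label{Z}
\langle Z_{ij},Z_{lj}\rangle=-\kappa_j\,\mu_i\mu_j\mu_l\quad(i\ne l),\qquad \|Z_{ij}\|^2=\mu_i\mu_j(\mu_j-\kappa_j\mu_i).
\end{equation}
The last expression is symmetric in $i$ and $j$.

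Fix $k\in\{0,2,3,\dots,m-1\}$. Call an index \emph{low} if it is $\le k$, and \emph{high} otherwise. We claim that there are vectors $Y^k_{ij}=-Y^k_{ji}$ with
\begin{equation}\label{Y}
\begin{aligned}
\langle Y^k_{ij},Y^k_{lj}\rangle&=-[j>k]\,\mu_i\mu_j\mu_l&&(i\ne l),\\
\|Y^k_{ij}\|^2&=[j>k]\,\mu_i\mu_j(\delta-\mu_i-\mu_j)&&(i<j).
\end{aligned}
\end{equation}
No low weight $\mu_p$ exceeds half the sum of all low weights. For $k=2$ this is the hypothesis, and for $k\ge3$ it follows from \eqref{weights}. Divide a circle into arcs of lengths $\mu_p$, $p\le k$, and let $\pi_{ps}$ be the measure of the set of points of arc $p$ whose antipode lies in arc $s$. Then $\pi$ is symmetric, with zero diagonal and row sums $\mu_p$.

In the complete graph on $\{1,\dots,m\}$, consider the following weighted triangles and paths, where $a,b,c$ are high and $p,s$ are low:
\begin{itemize}
\item the triangles $\{a,b,c\}$, with weight $\mu_a\mu_b\mu_c$;
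\item the paths $(p,a,s)$ with $p<s$, with weight $\mu_p\mu_a\mu_s$;
\item the paths $(p,a,b,s)$ with $a<b$ and $p\ne s$, with weight $\mu_a\mu_b\pi_{ps}$.
\end{itemize}
Orient each of them, and work in $\ell^2$ of this weighted family. Let $Y^k_{ij}(\gamma)$ be $1$ if $\gamma$ steps from $i$ to $j$, be $-1$ if it steps from $j$ to $i$, and be $0$ otherwise. Then $-\langle Y^k_{ij},Y^k_{lj}\rangle$ is the total weight of those $\gamma$ that contain both edges. This is $\mu_i\mu_j\mu_l$ if $j$ is high, and $0$ if $j$ is low. No $\gamma$ ends at a high vertex or joins two low vertices by an edge, so the norms follow by summing over $l$. This proves \eqref{Y}.

Form $\bigoplus_{k\ne1}\sqrt{\kappa_{k+1}-\kappa_k}\;Y^k_{ij}$. Since $\kappa_1=\kappa_2$, these vectors have the inner products required in \eqref{Z}. For $i<j$ their square norms are $\kappa_j\mu_i\mu_j(\delta-\mu_i-\mu_j)$. This is strictly less than required, because $\kappa_j(\delta-\mu_j)<\mu_j$ by \eqref{concave}. We make up the difference in a new orthogonal direction for each pair $i<j$, which also makes the vectors linearly independent.
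\end{proof}

\subsection{The standard invariant}

Let $E$ have a basis $(z_{ij})_{i<j}$. Choose $\omega_{ij}\in\T$ for $i<j$, and put $z_{ji}=\omega_{ij}z_{ij}$. Equation \eqref{gramv} prescribes a Hermitian form on $E$ except on disjoint pairs, where we choose its values freely. The form may be indefinite or degenerate. With $z'_{ij}=\langle\,\cdot\,,z_{ij}\rangle$ we obtain a central datum. The choices are parametrized by the product $\mathcal P$ of a torus and a real vector space. We write $u_P$ for the connection at $P\in\mathcal P$.

\begin{theo}\label{generic}
For almost every $P\in\mathcal P$, the connection $u_P$ is a TL connection. Consequently, if $k_1=k_2$ or $k_m\le k_1+1$, then $\Gamma$ carries a connected unitary TL connection.
\end{theo}

\begin{proof}
Let $P_0$ be the point where all $\omega_{ij}=1$ and the form equals $-\delta$ on disjoint pairs. By Lemma \ref{Kshape}, sending each $z_{ij}$ to the corresponding vector of $u_K$ defines a surjection as in Lemma \ref{datum}(3). By Lemma \ref{datum} and Proposition \ref{kauffman}, $F_n(u_{P_0})=\TL_n$ for all $n$.

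The space $K_j$ is the range of the idempotent $1-\alpha(1-CC^t)^{-1}\alpha'$ on $E$ that belongs to the edge $v\sim j$. This idempotent depends real-analytically on $P$. After composing with these idempotents, \eqref{flat} becomes a finite linear system for $x$ whose coefficients are real-analytic in $P$. Its solution space always contains $\TL_n$, and equals $\TL_n$ at $P_0$. Take a minor of maximal size that is nonzero at $P_0$. Since $\mathcal P$ is connected, this minor vanishes only on a null set, and off that set $F_n(u_P)=\TL_n$. The union of these null sets over $n$ is null.

By Proposition \ref{positive}, the open set of $P$ with positive definite form is nonempty. It therefore contains a point giving a TL connection, which is unitary by Lemma \ref{datum}(2). After adding the trivial connection, $H_{ab}\ne0$ whenever $a,b$ are at distance $0$ or $2$. So the resulting connection is connected.
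\end{proof}

Together with Proposition \ref{ocn}, this proves Theorem \ref{stars}(1).

\section{Sums of indices}\label{sec:sum}

We first show that Temperley-Lieb diagrams remain independent on large enough subgraphs, although the weights are no longer Perron-Frobenius weights there.

\begin{lem}\label{indep}
Let $\Gamma'\subset\Gamma$ be a connected subgraph of norm $\ge2$. Let $a$ be an even vertex of $\Gamma'$ and $t$ an even time. If $x\in\TL_n$ vanishes on all loops in $\Gamma'$ that are at $a$ at time $t$, then $x=0$.
\end{lem}

\begin{proof}
After a rotation we may take $t=0$. Let $W_k$ be the span of the paths of length $k$ in $\Gamma'$ that start at $a$. For positive weights $\nu$ on $\Gamma'$, define $\cu_i^\nu:W_{k-2}\to W_k$ by the formula for $\cu_i$, using $\nu$ and the edges of $\Gamma'$. Put $J_k^\nu=\sum_i\ran\cu^\nu_i$. Rescale each edge $b\sim c$ by $(\nu_b\nu_c/\mu_b\mu_c)^{1/4}$. For every path $\xi$, this sends $\cu_i^\mu\xi$ to a nonzero multiple of $\cu_i^\nu\xi$. Thus $d_k=\dim(W_k/J_k^\nu)$ does not depend on $\nu$.

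Let $\mathcal D_{j,k}$ be the set of diagrams from $j$ to $k$ points made only of cups and through strands. If $\nu$ is the Perron-Frobenius vector of $\Gamma'$, then $(J^\nu_j)^\perp$ is the range of the $j$th Jones-Wenzl projection. All of these projections exist since $\|\Gamma'\|\ge2$, and the $j$th one occurs in $1_k$ with multiplicity $|\mathcal D_{j,k}|$ \cite[Chapter 2]{GHJ}. Hence
\[
\dim W_k=\sum_j|\mathcal D_{j,k}|\,d_j .
\]

Now take $\nu=\mu$, and choose complements $Q_j$ of $J_j^\mu$ in $W_j$. By induction on $k$, the natural map $\bigoplus_j\C^{\mathcal D_{j,k}}\otimes Q_j\to W_k$ is onto. By the dimension count it is injective. Its restriction to the summand $j=0$, for $k=2n$, gives the lemma.
\end{proof}

Let $\Gamma_1,\Gamma_2$ have vertex sets $\V^1_\pm,\V^2_\pm$, norms $\delta_1,\delta_2$ and weights $\mu^1,\mu^2$. Let $\Gamma_1\boxplus\Gamma_2$ be the graph with even vertices $\V^1_+\times\V^2_+$ and odd vertices $(\V^1_-\times\V^2_+)\cup(\V^1_+\times\V^2_-)$, in which an edge moves one coordinate along an edge of its graph. Its norm satisfies $\delta^2=\delta_1^2+\delta_2^2$. Its Perron-Frobenius vector is $\mu^1_a\mu^2_b$, multiplied by $\delta_i/\delta$ when the $i$th coordinate is odd.

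A unitary connection $(H^1,u_1)$ on $\Gamma_1$ extends to $\Gamma_1\boxplus\Gamma_2$. Put $H_{(a,c),(b,c)}=H^1_{ab}$, and let $H$ vanish when the second coordinates differ. Let $\tilde u_1$ act as $u_1$ on edges that move the first coordinate, and as the identity of $H^1_{ab}$ on edges that move the second. Then $\tilde u_1$ is unitary. On each parity, $\cu$ is a combination of the cups of $\Gamma_1$ and $\Gamma_2$ with constant coefficients, so $\cu$ and $\ca$ are flat. We extend $u_2$ to $\tilde u_2$ in the same way.

Suppose that each $\Gamma_i$ has an odd leaf $\ell_i$, with neighbor $v_i$. Then $(\ell_1,v_2)$ and $(v_1,\ell_2)$ are leaves attached to $(v_1,v_2)$. Exchanging them is an automorphism $\theta$ of $\Gamma_1\boxplus\Gamma_2$. It defines a unitary connection $u_\theta$ with $H_{a,\theta(a)}=\C$, whose flat functions are the $\theta$-invariant ones. Let $u_1\boxplus u_2$ be the direct sum of $\tilde u_1$, $\tilde u_2$, $u_\theta$ and the trivial connection. If $u_1$ and $u_2$ are connected, then so is $u_1\boxplus u_2$, because $u_\theta$ links the two kinds of odd vertices.

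Call a leaf \emph{removable} if deleting it leaves a graph of norm $\ge2$.

\begin{theo}\label{sum}
Let $u_1,u_2$ be connected unitary connections on $\Gamma_1,\Gamma_2$, and let $\ell_1,\ell_2$ be odd leaves. Suppose that $u_1$ is a TL connection and $\ell_1$ is removable. Then $u_1\boxplus u_2$ is a TL connection, and $\Gamma_1\boxplus\Gamma_2$ has a removable odd leaf.
\end{theo}

\begin{proof}
A loop of length $2n$ with even base point consists of $n$ double steps, each moving one coordinate. It is described by the set $I\subset\{1,\dots,n\}$ of double steps in the second coordinate, together with a loop $\xi$ in $\Gamma_1$ and a loop $\eta$ in $\Gamma_2$. So we can write $x\in F_n(u_1\boxplus u_2)$ as a family $x_I(\xi,\eta)$. Flatness for $\tilde u_1$ and $\tilde u_2$ means that
\[
x_I(\,\cdot\,,\eta)\in F_{n-|I|}(u_1)=\TL_{n-|I|},\qquad x_I(\xi,\,\cdot\,)\in F_{|I|}(u_2).
\]
In particular, $x_\emptyset$ is a Temperley-Lieb element of $\Gamma_1$ that does not depend on the second coordinate. The $\emptyset$-component of a diagram on $\Gamma_1\boxplus\Gamma_2$ is a positive multiple of the same diagram on $\Gamma_1$. After subtracting an element of $\TL_n$, we may therefore assume $x_\emptyset=0$. We show that $x=0$.

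Otherwise choose $I$ of least size with $x_I\ne0$, and let $i=\min I$. Suppose that $\xi$ avoids $\ell_1$ and is at $v_1$ at time $2(i-1)$, and that $\eta$ is at $\ell_2$ at time $1$. The corresponding loop visits $(v_1,\ell_2)$ and never visits $(\ell_1,v_2)$. Its image under $\theta$ has fewer double steps in the second coordinate, so $x_I(\xi,\eta)=0$.

Lemma \ref{indep} now gives $x_I(\,\cdot\,,\eta)=0$ for every $\eta$ that is at $\ell_2$ at time $1$. Lemma \ref{local}, applied to each $x_I(\xi,\,\cdot\,)$, then gives $x_I=0$. This is a contradiction.

The leaf $(v_1,\ell_2)$ is removable, since the remaining graph contains a copy of $\Gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stars}(2)]
Since $m\ge4$ and $\|\Gamma\|>2$, deleting the leaf of a longest arm leaves a graph containing $S(1,1,1,1)$. So this leaf is removable, and we choose the parities to make it odd. Start from the connection of Theorem \ref{generic}. Apply Theorem \ref{sum} $r$ times, taking for $\Gamma_2$ the principal graphs of the given subfactors, with the root declared odd. Then use Proposition \ref{ocn}.
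\end{proof}

\section{Quadratic indices and small indices}\label{sec:quad}

Two indices need separate treatment. For them we use the following consequence of the classification of small index subfactors.

\begin{theo}[\cite{JMS,AMP}]\label{class}
An irreducible subfactor with index in $(4,5.25]$ that is not an $A_\infty$-subfactor has one of the indices in Table \ref{tab}. It has finite depth unless its index is $3+\sqrt5$.
\end{theo}

\begin{prop}\label{golden}
$\frac12(7+\sqrt5)+k\in\I$ for every integer $k\ge0$.
\end{prop}

\begin{proof}
The graph $D_6=S(1,1,3)$ is the principal graph of a subfactor of index $\frac12(5+\sqrt5)$. Declare its center even, and let $A_2$ be a single edge with the trivial connection. By Section \ref{sec:sum}, $\Gamma=D_6\boxplus A_2$ carries a connected unitary connection $u$. Its subfactor has index $\frac12(7+\sqrt5)\approx4.618$, and it is irreducible because $\Gamma$ has a leaf. By Theorem \ref{class} and Proposition \ref{ocn}, $u$ is a TL connection.

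The graph $\Gamma$ has two even vertices, which share one neighbor and carry three and two leaves. Deleting one of the three leaves gives an affine Dynkin diagram, of norm $2$. So we can apply Theorem \ref{sum} $k$ times with $\Gamma_2=A_2$.
\end{proof}

\begin{prop}\label{last}
$(1+2\cos\frac{2\pi}7)^2\approx5.04892$ belongs to $\I$.
\end{prop}

\begin{proof}
The principal graph $\Gamma$ of the $\mathfrak{su}(2)_5$ subfactor with this index has inclusion matrix
$\left(\begin{smallmatrix}0&1&0\\1&1&1\\0&1&1\end{smallmatrix}\right)$.
Let $f$ be an oriented edge of its $4$-cycle, and let $\zeta\in\T$ have infinite order. Multiplying $f$ by $\zeta$ and $\bar f$ by $\bar\zeta$, and fixing the other edges, defines a unitary connection with $H=\one$. Let $u$ be its direct sum with a connected unitary connection on $\Gamma$. The subfactor of $u$ is irreducible, since $\Gamma$ has a leaf.

An element of $F_n(u)$ is supported on the loops that use $f$ and $\bar f$ equally often. Let $\Delta_z$ be the adjacency matrix of $\Gamma$ with the entries for $f$ and $\bar f$ replaced by $z$ and $\bar z$. For any even vertex $a$, Lemma \ref{local} gives
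\[
\dim F_n(u)\le\int_\T(\Delta_z^{2n})_{aa}\,dz ,
\]
where $dz$ is normalized Haar measure. As $f$ lies on a cycle, the equality case of the Perron-Frobenius theorem shows that $\|\Delta_z\|<\delta$ for $z\ne1$. By dominated convergence, $\dim F_n(u)=o(\delta^{2n})$.

For a finite depth subfactor, the dimensions of the higher relative commutants count loops on a finite graph of norm $\delta$. They are therefore at least $c\,\delta^{2n}$ for some $c>0$. Hence our subfactor has infinite depth, and Theorem \ref{class} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1), and we saw in the introduction that (1) implies (3). Assume (3). If $\lambda$ is an integer, apply Theorem \ref{stars} to the star with $\lambda$ arms of length one. Otherwise let $\lambda'$ be the conjugate of $\lambda$, and let $p$ be the minimal polynomial. With $\delta=\sqrt\lambda$ we have
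\[
\frac{\tau_1}\delta=\frac1\lambda,\qquad\frac{\tau_2}\delta=\frac1{\lambda-1},\qquad\frac{\tau_3}\delta=\frac{\lambda-1}{\lambda(\lambda-2)} .
\]

\emph{Case $0<\lambda'<1$.} Put $a=p(0)\ge1$ and $b=-p(1)\ge1$. Then
\[
p(t)=t(t-1)-a(t-1)-bt,
\]
so $a\tau_1+b\tau_2=\delta$. By \eqref{weights}, the star with $a$ arms of length $1$ and $b$ arms of length $2$ has norm $\delta$. It satisfies $k_m\le k_1+1$, so $\lambda\in\I$.

\emph{Case $1<\lambda'<2$.} Put $a=p(1)+1\ge2$ and $b=-p(2)\ge1$. Then
\[
p(t)=t(t-2)-a(t-2)-b(t-1),
\]
so $a\tau_1+b\tau_3=\delta$. The star with $a$ arms of length $1$ and $b$ arms of length $3$ has norm $\delta$ and satisfies $k_1=k_2$. It has at least four arms, since $\|S(1,1,3)\|<2$. By Theorem \ref{stars}, $\lambda+k\in\I$ for all integers $k\ge0$.

\emph{Case $\lambda'>2$.} Write $\lambda=\lambda_0+k$, where $k\ge1$ is an integer and $1<\lambda_0'<2$. If $\lambda_0>4$, the previous case applies to $\lambda_0$. Otherwise $0<\lambda_0-\lambda_0'<3$, so the discriminant of $p$ is $5$ or $8$. Discriminant $8$ would give $\lambda_0=3+\sqrt2>4$. Hence $\lambda_0=\frac12(5+\sqrt5)$, and $\lambda\in\I$ by Proposition \ref{golden}.

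It remains to treat the finite depth indices in $(4,5.25]$. By Theorem \ref{class} they are those of Table \ref{tab}, and only two of them have degree greater than two. One is covered by Proposition \ref{last}. The other is the index of the Extended Haagerup subfactor, which has $S(3,3,7)$ as a principal graph, and Theorem \ref{stars} applies to this star.
\end{proof}

\end{document}
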